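\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\RW}{\mathbf{R}^{W}}
\newcommand{\hS}{h^{Sh}}

\begin{document}
\title{Metric invariance entropy, escape rates and invariant control sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metric invariance entropy of a discrete-time control system with respect to a quasi-stationary measure is determined in full generality. It agrees with the incremental invariance entropy and takes only the values $0$ and $\infty$, as a consequence of a sharp estimate for each time step. For smooth systems, the Shannon entropy of the same invariant partitions leads to a nontrivial quantity. It satisfies a variational principle over the quasi-stationary measures, and on the invariant control sets it is given by an exact formula. The main step shows, without hyperbolicity, that the topological invariance entropy of an invariant control set equals its smallest volume escape rate.
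\end{abstract}

\maketitle

\section{Introduction}

The invariance entropy $h_{inv}(Q)$ measures how much information per time step a controller needs in order to confine a system to a set $Q$, cf. Nair, Evans, Mareels and Moran \cite{NEMM04} and Kawan \cite{Kawa13}. This paper is concerned with measure-theoretic versions of this quantity for systems
\begin{equation}
x_{k+1}=f(x_{k},u_{k}),\quad k\in\mathbb{N}=\{0,1,\ldots\}, \label{sys}
\end{equation}
with a continuous map $f:M\times\Omega\rightarrow M$ and separable metric spaces $M$ and $\Omega$. We write $x_k=\varphi(k,x_0,u)$ for the solutions, where $u\in\mathcal{U}:=\Omega^{\mathbb{N}}$ or $u$ is a sufficiently long finite word.

Given a probability measure $\nu$ on $\Omega$ and a quasi-stationary measure $\eta$ on $Q$ with constant $\rho$, Colonius \cite{Colo18b}, building on \cite{Colo18a}, defines a metric invariance entropy $h_{\mu}$ and an incremental invariance entropy $h_{\mu}^{inc}$, where $\mu=\nu^{\mathbb{N}}\times\eta$. Let $W:=\inte Q$, and let $K$ be the union of the closures of the invariant $W$-control sets $D_1,\ldots,D_\ell$. Under assumptions on accessibility, nonsingularity and the boundary of $Q$, the main result \cite[Theorem 5.7]{Colo18b} states that
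\begin{equation}
\max_{i}h_{\mu}(\cl D_{i})\leq h_{\mu}(K)=h_{\mu}(Q)\leq\sum_{i}h_{\mu}(\cl D_{i}). \label{old}
\end{equation}
(Definitions and numbering are those of the arXiv version.) The values of these terms, the relation between $h_\mu$ and $h_\mu^{inc}$, and the validity of a variational principle are left open there.

Theorem \ref{T_values} computes both entropies with no assumption on the system. For each time step $\tau$, an invariant partition with the least number of elements has entropy at most $\rho^{\tau}\log(1/\rho)$, and this bound is sharp. Hence $h_\mu=h_\mu^{inc}$, and the common value is $0$ if invariant partitions exist for all $\tau$, and $\infty$ otherwise. In particular, every term in (\ref{old}) is zero, and the variational principle fails whenever $0<h_{inv}(Q)<\infty$.

One would therefore like to have a version of (\ref{old}) for a quantity that does not degenerate. We keep the invariant partitions of \cite{Colo18b} and take the growth rate $\hS_\eta$ of their least Shannon entropy. For smooth systems, under assumptions (A1)--(A3) below, Theorem \ref{T_main} gives
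\[
\hS_{\eta}(Q)=\hS_{\eta}(K)=\sum_{i}\eta(\cl D_{i})\,h_{inv}(\cl D_{i})
\]
for every quasi-stationary measure with $\eta(K)=1$, together with the variational principle
\[
h_{inv}(Q)=\max\{\hS_\eta(Q)\mid\eta\text{ quasi-stationary}\}.
\]
The condition $\eta(K)=1$ is automatic if all $W$-control sets with nonvoid interior are invariant (Proposition \ref{P_support}). Without it we obtain two-sided bounds which are optimal. These results rest on Theorem \ref{T_escape}, which identifies $h_{inv}(\cl D_i)$ with the smallest rate at which volume escapes under open-loop controls.

Escape rates were introduced as lower bounds for invariance entropy by Kawan \cite{Kawa11}. Da Silva and Kawan \cite{DaSK16} give an exact formula for hyperbolic control sets in continuous time. For hyperbolic sets in discrete time, Kawan \cite{Kawa20} derives a lower bound from escape rates and proves its tightness in two extreme cases. Theorem \ref{T_escape} needs neither hyperbolicity nor invertibility. On the other hand, it assumes that every point of $Q$ can be steered into $W$, and it does not contain those results. Its proof combines the usual device of steering to a fixed neighborhood with a random covering argument. The latter is classical in information theory, cf. McEliece and Posner \cite{McEP71}. The reduction of topological invariance entropy to invariant $W$-control sets is due, in continuous time, to Colonius and Lettau \cite{ColoL16}.

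Other measure-theoretic invariance entropies, with variational principles over general Borel probability measures, are studied by Wang, Huang and Sun \cite{WHS19} and Nie, Wang and Huang \cite{NWH22}; see also Yang, Chen, Yang and Zhou \cite{YCYZ23}. For quasi-stationary measures we refer to Collet, Mart\'{\i}nez and San Mart\'{\i}n \cite{CMS13}. Their dependence on the communicating classes of a Markov chain, of which Proposition \ref{P_support} is a control-theoretic instance, is analyzed by van Doorn and Pollett \cite{DoorP09} and Champagnat and Villemonais \cite{ChamV22}.

Section \ref{S_values} determines $h_\mu$ and $h_\mu^{inc}$. Section \ref{S_escape} proves the escape rate formula. Section \ref{S_Shannon} treats $\hS_\eta$ and ends with two examples.

\textbf{Notation.} A closed set $Q\subset M$ is fixed. For $Y\subset Q$ and $u\in\Omega^{\tau}$ let
\[
Y(u):=\{x\in Q\mid\varphi(k,x,u)\in Y\text{ for }k=1,\ldots,\tau\}.
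\]
For compact $Y$, let $r_{inv}(\tau,Y)$ be the least number of sets $Y(u)$, $u\in\Omega^\tau$, that cover $Y$. Then $h_{inv}(Y):=\lim_{\tau\to\infty}\frac1\tau\log r_{inv}(\tau,Y)$. We put $\psi(t):=-t\log t$ and $\psi(0):=0$, so that $0\le\psi\le1/e$ on $[0,1]$. We often use the log-sum inequality, a form of Jensen's inequality: for $s_j,t_j>0$,
\begin{equation}
\sum_j s_j\log\frac{t_j}{s_j}\le s\log\frac ts,\quad\text{where }s=\sum_js_j\text{ and }t\ge\sum_jt_j. \label{logsum}
\end{equation}
In such sums, terms with $s_j=0$ are omitted.

\section{The values of metric invariance entropy}\label{S_values}

We begin with the definitions from \cite{Colo18b}. Let $\nu$ be a probability measure on $\Omega$ and $p(x,A):=\nu\{\omega\mid f(x,\omega)\in A\}$. A probability measure $\eta$ on $Q$ is quasi-stationary with constant $\rho\in(0,1]$ if $\int_Qp(x,A)\eta(dx)=\rho\eta(A)$ for all Borel sets $A\subset Q$. Put $\mu:=\nu^{\mathbb{N}}\times\eta$, let $\theta$ be the shift on $\mathcal U$, and define
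\[
S(u,x):=(\theta u,f(x,u_0)),\qquad \Sigma_t:=\{(u,x)\in\mathcal U\times Q\mid x\in Q(u_0,\ldots,u_{t-1})\}.
\]
Iterating quasi-stationarity gives
\begin{equation}
\mu(\Sigma_t\cap S^{-t}B)=\rho^t\mu(B)\quad\text{for all Borel sets }B\subset\mathcal U\times Q. \label{cond}
\end{equation}

\begin{definition}\label{D_part}
Let $Y\subset Q$ be closed. An invariant $(Y,\eta)$-partition $\mathcal C_\tau$ with time step $\tau\ge1$ consists of a Borel partition $\mathcal P=\{P_1,\ldots,P_q\}$ of $Y$ and controls
\[
F(P_j)\in U_j:=\{u\in\Omega^\tau\mid\eta(P_j\setminus Y(u))=0\},\quad j=1,\ldots,q.
\]
\end{definition}

The sets $U_j$ are closed, since $Y$ is closed and $f$ is continuous. For a word $a=[a_0,\ldots,a_{n-1}]$ in $\{1,\ldots,q\}$ put
\[
D_a:=\bigcap_{i=0}^{n-1}S^{-i\tau}A_{a_i},\quad\text{where }A_j:=\{u\in\mathcal U\mid(u_0,\ldots,u_{\tau-1})\in U_j\}\times P_j.
\]
For the empty word let $D_a:=\mathcal U\times Q$. With $u_a:=(F(P_{a_0}),\ldots,F(P_{a_{n-1}}))$, the word $a$ is admissible if $\eta\{x\mid\varphi(i\tau,x,u_a)\in P_{a_i}\text{ for }0\le i<n\}>0$. Write $aj$ for the word $a$ followed by $j$, and let $m_a$ be the sum of the $\mu(D_{aj})$ over all $j$ with $aj$ admissible. Define
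\begin{align*}
H_n&:=\sum_{a\text{ admissible},\,|a|=n}\psi\big(\rho^{-(n-1)\tau}\mu(D_a)\big),\\
I_n&:=\rho^{-n\tau}\sum_{aj\text{ admissible},\,|a|=n}\mu(D_{aj})\log\frac{m_a}{\mu(D_{aj})},
\end{align*}
and
\[
h_\mu(\mathcal C_\tau):=\limsup_{n\to\infty}\frac{H_n}{n\tau},\qquad
h^{inc}_\mu(\mathcal C_\tau):=\limsup_{n\to\infty}\frac1{n\tau}\sum_{i=0}^{n-1}I_i.
\]
Finally, $h_\mu(Y):=\limsup_{\tau\to\infty}\inf_{\mathcal C_\tau}h_\mu(\mathcal C_\tau)$ with $\inf\emptyset=\infty$, and $h^{inc}_\mu(Y)$ is defined in the same way. These are \cite[Definitions 2.4 and 2.10]{Colo18b}, extended to subsets of $Q$ as in \cite[Section 4]{Colo18b}.

\begin{theorem}\label{T_values}
Let $\eta$ be any quasi-stationary measure on a closed set $Q$, and let $Y\subset Q$ be closed.

(i) If $\mathcal C_\tau$ has the least number of elements among the invariant $(Y,\eta)$-partitions with time step $\tau$, then
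\begin{equation}
h_\mu(\mathcal C_\tau)\le\rho^\tau\log\frac1\rho\quad\text{and}\quad h^{inc}_\mu(\mathcal C_\tau)\le\rho^\tau\log\frac1\rho. \label{rate}
\end{equation}

(ii) If invariant $(Y,\eta)$-partitions exist for every time step, then $h_\mu(Y)=h_\mu^{inc}(Y)=0$. Otherwise $h_\mu(Y)=h_\mu^{inc}(Y)=\infty$.
\end{theorem}

\begin{proof}
(i) The sets $U_j$ are pairwise disjoint, since two elements of $\mathcal P$ with a common control could be merged. Thus the numbers $\alpha_j:=\nu^\tau(U_j)$ satisfy
\begin{equation}
\sum_j\alpha_j\le1. \label{kraft}
\end{equation}
By Fubini's theorem, $\mu(A_j\setminus\Sigma_\tau)=0$. Induction and (\ref{cond}) show that $D_a\subset\Sigma_{n\tau}$ modulo a $\mu$-null set if $|a|=n$. The sets $D_a$ with $|a|=n$ are disjoint. Summing over all words, admissible or not, we obtain
\begin{equation}
\sigma_n:=\sum_{|a|=n}\mu(D_a)\le\rho^{n\tau},\qquad\sigma_0=1. \label{mass}
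\end{equation}
The set $D_a$ and the state $\varphi(n\tau,x,u)$ depend only on $x,u_0,\ldots,u_{n\tau-1}$. Hence
\begin{equation}
\mu(D_{aj})=\alpha_j\,\mu\{(u,x)\in D_a\mid\varphi(n\tau,x,u)\in P_j\}, \label{indep}
\end{equation}
and therefore
\begin{equation}
\sum_{j:\,\alpha_j>0}\frac{\mu(D_{aj})}{\alpha_j}\le\mu(D_a). \label{step}
\end{equation}
By (\ref{kraft}), (\ref{step}) and the Cauchy--Schwarz inequality, $\sum_j\sqrt{\mu(D_{aj})}\le\sqrt{\mu(D_a)}$. It follows inductively that $\sum_{|a|=n}\sqrt{\mu(D_a)}\le1$.

For admissible words of length $n$ put $s_a:=\rho^{-(n-1)\tau}\mu(D_a)$. By (\ref{mass}), $s:=\sum_as_a\le\rho^\tau$. Now (\ref{logsum}) yields
\[
H_n=2\sum_as_a\log\frac{\sqrt{s_a}}{s_a}\le2s\log\frac{\rho^{-(n-1)\tau/2}}{s}\le\rho^\tau(n-1)\tau\log\frac1\rho+\frac2e .
\]
This proves the first inequality in (\ref{rate}).

For the second, fix $a$ and sum over those $j$ for which $aj$ is admissible. By (\ref{logsum}) and (\ref{kraft}),
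\[
\sum_j\mu(D_{aj})\log\frac{m_a\alpha_j}{\mu(D_{aj})}\le0 .
\]
We sum over $a$, add the nonnegative terms belonging to the remaining words, and apply (\ref{logsum}) and (\ref{step}). This gives
\[
I_n\le\rho^{-n\tau}\sum_{|a|=n}\sum_j\mu(D_{aj})\log\frac1{\alpha_j}\le\rho^{-n\tau}\sigma_{n+1}\log\frac{\sigma_n}{\sigma_{n+1}}.
\]
With $\beta_n:=\rho^{-n\tau}\sigma_n\in[0,1]$ and $\log t\le t-1$, we find
\[
I_n\le\rho^\tau\beta_{n+1}\Big(\tau\log\frac1\rho+\log\frac{\beta_n}{\beta_{n+1}}\Big)\le\rho^\tau\Big(\tau\log\frac1\rho+\beta_n-\beta_{n+1}\Big).
\]
The final bound also holds if $\sigma_{n+1}=0$, since then $I_n=0$. Telescoping gives $\sum_{i<n}I_i\le\rho^\tau(n\tau\log(1/\rho)+1)$, as required.

(ii) The bound in (\ref{rate}) tends to $0$ if $\rho<1$ and equals $0$ if $\rho=1$. If there is no invariant partition for some time step, then there is none for any larger one, because controls can be truncated.
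\end{proof}

\begin{corollary}\label{C_zero}
Let $Q$ be compact, and let $\eta$ be any quasi-stationary measure on $Q$.

(i) If $h_{inv}(Q)<\infty$, then $h_\mu(Q)=h^{inc}_\mu(Q)=0$.

(ii) Suppose that for each $x\in Q$ there is $\omega\in\Omega$ with $f(x,\omega)\in W=\inte Q$. Then $h_\mu(Y)=h_\mu^{inc}(Y)=0$ for every closed set $Y\subset Q$ with $f(Y,\Omega)\cap W\subset Y$.
\end{corollary}

\begin{proof}
In (i), a finite cover of $Q$ by sets $Q(u)$ exists for every $\tau$, and it yields an invariant partition. In (ii), compactness provides finitely many control values such that each point of $Q$ is mapped into $W$ by one of them. Their words of length $\tau$ yield an invariant $(Y,\eta)$-partition.
\end{proof}

The hypothesis in (ii) follows from assumption (ii) of \cite[Theorem 5.7]{Colo18b}. The sets $Y=Q$, $K$ and $\cl D_i$ satisfy $f(Y,\Omega)\cap W\subset Y$ by continuity and invariance. Thus (\ref{old}) holds, also for $h_\mu^{inc}$, without the other assumptions of that theorem, and all its terms vanish.

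The next example shows that (\ref{rate}) is sharp for every $\tau$.

\begin{example}
Let $\Omega=\{1,\ldots,b\}$ with $b\ge2$, let $Q=\Omega^{\mathbb N}$ with the shift $T$, and let $M=Q\cup\{*\}$ with an isolated point $*$. Put $f(x,\omega)=Tx$ if $x\in Q$ has first symbol $\omega$, and $f(x,\omega)=*$ otherwise. For uniform $\nu$, the measure $\eta=\nu^{\mathbb N}$ is quasi-stationary with $\rho=1/b$.

In any invariant $(Q,\eta)$-partition, an element $P_j$ of positive measure lies, modulo a null set, in the cylinder of the word $F(P_j)$, and $U_j=\{F(P_j)\}$. Put $P_a:=\bigcap_{i<n}T^{-i\tau}P_{a_i}$. Then $\mu(D_a)=\rho^{n\tau}\eta(P_a)$, and $a$ is admissible exactly when this number is positive. The sets $P_a$ refine the cylinders of length $n\tau$ modulo null sets. Hence
\[
H_n\ge\sum_{i<n}I_i=\rho^\tau\sum_{|a|=n}\psi(\eta(P_a))\ge\rho^\tau n\tau\log b .
\]
So both infima over $\mathcal C_\tau$ equal $\rho^\tau\log(1/\rho)$.
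\end{example}

Dividing by $\rho^\tau$ before passing to the limit does not remove the degeneracy in general: in Example \ref{E_circle}, every invariant partition has entropy zero.

\section{Invariant $W$-control sets and escape rates}\label{S_escape}

From now on we work in the smooth setting of \cite[Section 5]{Colo18b}. Thus $M$ is a $C^\infty$ Riemannian manifold of dimension $d$ with volume $\lambda$. It need not be connected, and we truncate distances at $1$. The Borel set $\Omega\subset\mathbb R^m$ satisfies $\Omega\subset\cl\inte\Omega$, and $f$ is $C^\infty$ on $M\times\tilde\Omega$ for an open set $\tilde\Omega\supset\cl\Omega$. A pair $(x,v)\in M\times\inte\Omega^k$ is regular if $\partial\varphi(k,x,v)/\partial v$ has rank $d$.

Let $W=\inte Q$, and for $x\in Q$ let
\[
\RW(x):=\{\varphi(k,x,u)\mid k\ge1,\ u\in\Omega^k,\ x\in W(u)\}.
\]
A nonvoid set $D\subset W$ is a $W$-control set if it is maximal with the following two properties: for each $x\in D$ one has $D\subset\cl\RW(x)$, and for each $x\in D$ some trajectory starting in $x$ stays in $D$ forever. It is invariant if $\RW(x)\subset\cl D$ for all $x\in D$. For an invariant $W$-control set, in analogy with the regular core of Wirth \cite{Wirt98}, we put
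\[
\hat D:=\{\varphi(k,z,v)\mid k\ge1,\ v\in\inte\Omega^k,\ z\in D\cap W(v),\ (z,v)\text{ regular}\}.
\]
The following assumptions are in force for the rest of the paper.

\smallskip
(A1) The set $Q=\cl W$ is compact and $\lambda(\partial Q)=0$. For every $\omega\in\Omega$ and every $\lambda$-null set $E\subset Q$, one has $\lambda\{x\in Q\mid f(x,\omega)\in E\}=0$.

(A2) For every $x\in W$ the set $\RW(x)$ has nonvoid interior. For every $x\in Q$ the set $\cl\RW(x)$ contains an invariant $W$-control set.
\smallskip

Assumption (A2) is part of the hypotheses of \cite[Theorem 5.7]{Colo18b}. By induction on the length of $u$, (A1) implies
\begin{equation}
\lambda(Q(u)\setminus W(u))=0. \label{null}
\end{equation}
The first lemma collects what we need about control sets; compare \cite[Section 5]{Colo18b}.

\begin{lemma}\label{L_sets}
There are finitely many invariant $W$-control sets $D_1,\ldots,D_\ell$. Their closures $X_i$ are pairwise disjoint, $D_i=X_i\cap W$, and $\cl\RW(x)=X_i$ for all $x\in X_i$. The sets
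\[
B_i:=\{x\in Q\mid X_i\subset\cl\RW(x)\}
\]
are open in $Q$ and cover $Q$. Each $\hat D_i$ is a nonvoid open subset of $D_i$.
\end{lemma}

\begin{proof}
Let $X$ be the closure of an invariant $W$-control set $D$. For $z\in D$ we have $\cl\RW(z)=X$, so $\inte X\ne\emptyset$. By continuity, $\RW(x)\subset X$ for all $x\in X$.

Let $x\in X$. By (A2), $\cl\RW(x)$ contains the closure $X'$ of an invariant $W$-control set, so $X'\subset X$. Since $X'$ has interior points and $D$ is dense in $X$, there is $z\in D\cap X'$. Then $X=\cl\RW(z)\subset X'$, which shows $\cl\RW(x)=X$. Maximality now gives $D=X\cap W$, and different invariant $W$-control sets have disjoint closures.

For $x\in Q$, the inclusion $X\subset\cl\RW(x)$ is equivalent to $\RW(x)\cap\inte X\ne\emptyset$, which is an open condition. The resulting open sets cover $Q$ by (A2). Each of them meets the closure of exactly one invariant $W$-control set, so compactness gives finiteness.

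Submersions are open, so $\hat D$ is open, and $\hat D\subset X\cap W=D$. Let $z\in D$. If $\hat D$ were empty, then $\Omega\subset\cl\inte\Omega$ would imply that $\partial\varphi(k,z,v)/\partial v$ has rank less than $d$ for all $v\in\Omega^k$ with $z\in W(v)$. By Sard's theorem $\RW(z)$ would be a null set, contradicting (A2).
\end{proof}

\begin{lemma}\label{L_subm}
Let $(z,v)\in M\times\inte\Omega^k$ be regular. There are arbitrarily small compact neighborhoods $Z$ of $z$ and $\Gamma\subset\inte\Omega^k$ of $v$, an open neighborhood $V$ of $\varphi(k,z,v)$, and $c>0$ with the following property. For all $x\in Z$ one has $V\subset\varphi(k,x,\Gamma)$, and for all Borel sets $E\subset M$
\[
c\,\lambda(E\cap V)\le\Leb\{w\in\Gamma\mid\varphi(k,x,w)\in E\}\le c^{-1}\lambda(E).
\]
\end{lemma}

\begin{proof}
Split the control coordinates as $w=(s,t)$ with $s\in\mathbb R^d$ and $\partial\varphi/\partial s$ invertible at $(z,v)$. The map $(x,s,t)\mapsto(x,\varphi(k,x,(s,t)),t)$ is a diffeomorphism near $(z,v)$. On a small compact neighborhood $Z'\times\Gamma$ its Jacobian is bounded above and away from zero. The image of $Z'\times\Gamma$ contains a product neighborhood $Z\times V\times V'$ of the image of $(z,v)$. For fixed $x\in Z$, the change of variables formula and Fubini's theorem give both estimates.
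\end{proof}

For $C\subset Q$ let $r(\tau,C)$ be the least number of sets $W(u)$, $u\in\Omega^\tau$, that cover $C$. These numbers are finite by (A2) and compactness. A trajectory that starts in $X_i$ and stays in $W$ stays in $X_i$. Hence $r_{inv}(\tau,X_i)\le r(\tau,X_i)$, the numbers $r(\tau,X_i)$ are submultiplicative in $\tau$, and
\[
h_i:=\lim_{\tau\to\infty}\frac1\tau\log r(\tau,X_i)<\infty
\]
exists. If $C\subset B_i$ is compact, finitely many words, say $N_C$, suffice to steer its points within $W$ into $\inte X_i$. So $r(\tau,C)\le N_C\,r(\tau,X_i)$. Since $Q$ is a finite union of such sets $C$, we obtain
\begin{equation}
\limsup_{\tau\to\infty}\frac{\log r(\tau,C)}\tau\le h_i\quad\text{and}\quad\limsup_{\tau\to\infty}\frac{\log r(\tau,Q)}\tau\le\max_ih_i. \label{basin}
\end{equation}

\begin{theorem}\label{T_escape}
Assume (A1) and (A2), and let $C\subset\hat D_i$ be compact. Then there is a constant $c_C$ such that
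\begin{equation}
\lambda(C\cap Q(u))\le c_C\,e^{-\tau h_i}\quad\text{for all }\tau\ge1\text{ and }u\in\Omega^\tau. \label{key}
\end{equation}
If $\lambda(C)>0$, then
\begin{equation}
h_{inv}(\cl D_i)=h_i=-\lim_{\tau\to\infty}\frac1\tau\log\sup_{u\in\Omega^\tau}\lambda(C\cap Q(u)). \label{escape}
\end{equation}
Furthermore, $h_{inv}(Q)=\max_ih_i$.
\end{theorem}

\begin{proof}
By compactness, it suffices to prove (\ref{key}) with $C$ replaced by a neighborhood $V$ of a given point $y\in\hat D_i$. Write $y=\varphi(k,z,v)$ with $(z,v)$ regular and $z\in D_i\cap W(v)$. Take $Z,\Gamma,V,c$ from Lemma \ref{L_subm}, so small that $Z\subset W\cap W(w)$ for all $w\in\Gamma$. For every $x\in X_i$ we have $z\in\cl\RW(x)$. Hence there are compact sets $X^1,\ldots,X^N$ covering $X_i$ and words $w^1,\ldots,w^N$ such that $w^j$ steers $X^j$ within $W$ into $Z$. None of these choices depends on $\tau$ or $u$.

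\emph{Step 1: a random control.} Fix $u\in\Omega^\tau$ with $\lambda(V\cap Q(u))>0$. Let
\[
W_\delta:=\{x\in W\mid\dist(x,M\setminus W)>\delta\},
\]
where the distance to the empty set is $\infty$. By (\ref{null}) we can choose $\delta\in(0,1)$ such that $E:=V\cap W_\delta(u)$ satisfies $\lambda(E)\ge\frac12\lambda(V\cap Q(u))$. After decreasing $\delta$, compactness also gives $X^j\subset W_\delta(w^j)$ for all $j$ and $Z\subset W_\delta(w)$ for all $w\in\Gamma$.

Let $\xi$ be the concatenation $(w^J,w,u)$, where $J$ and $w$ are independent and uniformly distributed on $\{1,\ldots,N\}$ and $\Gamma$. The length of $\xi$ lies between $\tau$ and a constant $T$, and its letters lie in a fixed compact set $\Omega_0\subset\Omega$.

Let $x\in X^j$. If $J=j$, and $w$ steers the point of $Z$ reached by $w^j$ into $E$, then $x\in W_\delta(\xi)$. By Lemma \ref{L_subm}, every $x\in X_i$ therefore belongs to $W_\delta(\xi)$ with probability at least
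\[
\kappa:=\frac{c}{2N\Leb(\Gamma)}\,\lambda(V\cap Q(u)).
\]
In that case the trajectory ends in $X_i$. Let $\Xi$ be the concatenation of $n$ independent copies of $\xi$. It follows that every $x\in X_i$ belongs to $W_\delta(\Xi)$ with probability at least $\kappa^n$.

\emph{Step 2: passing to a finite set.} Let $L\ge1$ be a common Lipschitz constant on $Q$ for the maps $f(\cdot,\omega)$, $\omega\in\Omega_0$. Suppose that $x\in W_\delta(\Xi)$, $x'\in Q$ and $\dist(x,x')\le\delta L^{-nT}$. By induction on time, the two trajectories under $\Xi$ remain $\delta$-close, and $x'\in W(\Xi)$.

The compact set $X_i$ lies in a $d$-dimensional manifold. So it has a $\delta L^{-nT}$-dense subset $\mathcal N_n$ with at most $e^{bn}$ points, where $b>0$ is independent of $n\ge1$.

\emph{Step 3: covering.} Take $R_n:=\lceil(bn+1)\kappa^{-n}\rceil$ independent copies of $\Xi$. The probability that some point of $\mathcal N_n$ lies in none of the corresponding sets $W_\delta(\Xi)$ is at most
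\[
e^{bn}(1-\kappa^n)^{R_n}\le e^{-1}<1.
\]
So there is an outcome for which these sets cover $\mathcal N_n$. By Step 2, the sets $W(\Xi)$ then cover $X_i$. Truncating the words to length $n\tau$ gives $r(n\tau,X_i)\le R_n$. Take logarithms, divide by $n$ and let $n\to\infty$, keeping $u$ and $\delta$ fixed. The result is $\tau h_i\le\log(1/\kappa)$, that is,
\[
\lambda(V\cap Q(u))\le2N\Leb(\Gamma)\,c^{-1}e^{-\tau h_i}.
\]
This proves (\ref{key}).

Now let $\lambda(C)>0$. For $Y=X_i$ and for $Y=Q$, the definition of $r_{inv}$ gives
\[
\frac{\lambda(C)}{r(\tau,Y)}\le\frac{\lambda(C)}{r_{inv}(\tau,Y)}\le\sup_{u\in\Omega^\tau}\lambda(C\cap Q(u))\le c_C\,e^{-\tau h_i}.
\]
With $Y=X_i$ this proves (\ref{escape}). With $Y=Q$ it shows $h_{inv}(Q)\ge h_i$ for every $i$. The reverse inequality $h_{inv}(Q)\le\max_ih_i$ follows from (\ref{basin}).
\end{proof}

\section{Shannon invariance entropy and quasi-stationary measures}\label{S_Shannon}

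Definition \ref{D_part} makes sense for every probability measure $\eta$ on $Q$. We now measure an invariant partition by its Shannon entropy $H_\eta(\mathcal P):=\sum_{P\in\mathcal P}\psi(\eta(P))$.

\begin{definition}
The Shannon invariance entropy of a closed set $Y\subset Q$ is
\[
\hS_\eta(Y):=\limsup_{\tau\to\infty}\frac1\tau\inf_{\mathcal C_\tau}H_\eta(\mathcal P),
\]
where the infimum runs over the invariant $(Y,\eta)$-partitions with time step $\tau$.
\end{definition}

By the source coding theorem, $\hS_\eta(Q)/\log2$ is the least expected number of bits per time step needed to specify a control that keeps an $\eta$-distributed initial state in $Q$ almost surely over a long horizon. As in Section \ref{S_values}, the measure is not renormalized on $Y$.

Put $K:=X_1\cup\cdots\cup X_\ell$ and
\[
g(x):=\min\{h_i\mid x\in B_i\},\quad x\in Q.
\]
Thus $g(x)$ is the least topological invariance entropy of an invariant $W$-control set that can be reached from $x$. By Lemma \ref{L_sets}, $g=h_i$ on $X_i$.

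\begin{theorem}\label{T_ac}
Assume (A1) and (A2), and let $\eta\ll\lambda$ be a probability measure on $Q$. If $Y=Q$, or $Y$ is a union of some of the sets $X_i$, then
\begin{equation}
\sum_{i=1}^\ell\eta(\hat D_i\cap Y)\,h_i\le\hS_\eta(Y)\le\int_Yg\,d\eta. \label{bounds}
\end{equation}
\end{theorem}

\begin{proof}
If a Borel set $A$ is split into at most $N$ Borel sets $A'$, then (\ref{logsum}) gives
\begin{equation}
\sum_{A'}\psi(\eta(A'))\le\psi(\eta(A))+\eta(A)\log N. \label{split}
\end{equation}
Fix $\varepsilon>0$.

For the upper bound, partition $Y$ into Borel sets $G_i\subset B_i$ with $g=h_i$ on $G_i$. Choose compact sets $C_i\subset G_i$ such that $C_0:=Y\setminus\bigcup_{i\ge1}C_i$ has measure less than $\varepsilon$. Split each nonvoid $C_i$, $i\ge0$, into at most $r(\tau,C_i)$ Borel sets, each contained in some $W(u)$ with $u\in\Omega^\tau$. Trajectories from $Y$ that stay in $W$ stay in $Y$, so this is an invariant $(Y,\eta)$-partition. By (\ref{split}) and (\ref{basin}),
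\[
\hS_\eta(Y)\le\sum_{i\ge1}\eta(C_i)h_i+\varepsilon\max_ih_i\le\int_Yg\,d\eta+\varepsilon\max_ih_i.
\]

For the lower bound, choose instead compact sets $C_i\subset\hat D_i\cap Y$ on which $d\eta/d\lambda$ is bounded and with $\eta(C_i)\ge\eta(\hat D_i\cap Y)-\varepsilon$. By (\ref{key}) there is a constant $c$, independent of $\tau$, such that every element $P$ of every invariant $(Y,\eta)$-partition with time step $\tau$ satisfies
\[
\eta(P\cap C_i)\le\eta\big(C_i\cap Q(F(P))\big)\le c\,e^{-\tau h_i}.
\]
Split each $P$ into the sets $P\cap C_i$ and the remainder. Then (\ref{split}) yields
\[
H_\eta(\mathcal P)+\log(\ell+1)\ge\sum_{i=1}^\ell\sum_P\psi(\eta(P\cap C_i))\ge\sum_{i=1}^\ell\eta(C_i)(\tau h_i-\log c).
\]
Divide by $\tau$ and let $\tau\to\infty$. Since $\varepsilon$ is arbitrary, both bounds follow.
\end{proof}

In order to apply this to quasi-stationary measures, we need a condition on $\nu$.

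\smallskip
(A3) The measure $\nu$ is absolutely continuous and has support $\Omega$. There is $k\ge1$ such that, for every $x\in Q$, the pair $(x,v)$ is regular for $\nu^k$-almost all $v\in\Omega^k$.
\smallskip

If $\nu(\partial\Omega)=0$, the condition on regular pairs holds with $k=1$ when $\partial f/\partial\omega$ has rank $d$, as in the examples of \cite{Colo18b}. It holds with $k=d$ for controllable linear systems. With $k$ as in (A3), let
\[
p_k(x,A):=\nu^k\{v\mid\varphi(k,x,v)\in A\}\quad\text{and}\quad\bar p(A):=\sup_{x\in Q}p_k(x,A).
\]

\begin{lemma}\label{L_qsd}
Assume (A1)--(A3).

(i) For every $\varepsilon>0$ there is $\delta>0$ such that $\lambda(A)<\delta$ implies $\bar p(A)\le\varepsilon$.

(ii) Every quasi-stationary measure $\eta$ is absolutely continuous with respect to $\lambda$. If $\eta(K)=1$, then $\eta(\hat D_i)=\eta(X_i)$ for all $i$.

(iii) For every $i$ there is a quasi-stationary measure for $Q$ with $\eta(X_i)=1$.
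\end{lemma}

\begin{proof}
(i) Let $z\in Q$. Choose a compact set of controls $v$ with $(z,v)$ regular, of $\nu^k$-measure greater than $1-\varepsilon/2$. Cover it by finitely many sets $\Gamma$ from Lemma \ref{L_subm}. For $x$ in the intersection of the corresponding neighborhoods $Z$, the controls $w\in\bigcup\Gamma$ with $\varphi(k,x,w)\in A$ have Lebesgue measure at most a constant times $\lambda(A)$. Their $\nu^k$-measure is thus at most $\varepsilon/2$ when $\lambda(A)$ is small. Compactness of $Q$ concludes the argument.

(ii) By (\ref{cond}), $\rho^k\eta(A)\le\bar p(A)$, so $\eta\ll\lambda$. In particular, $\eta(\partial Q)=0$, and (\ref{cond}) shows that
\begin{equation}
x_0,\ldots,x_t\in W\quad\mu\text{-almost everywhere on }\Sigma_t. \label{inW}
\end{equation}
Suppose that $\eta(K)=1$. Almost everywhere on $\Sigma_k$, the point $x_0$ then lies in some $D_i$ and the pair $(x_0,(u_0,\ldots,u_{k-1}))$ is regular, so that $x_k\in\hat D_i$. By (\ref{cond}), the conditional distribution of $x_k$ given $\Sigma_k$ is $\eta$. Hence $\eta(\bigcup_i\hat D_i)=1$.

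(iii) For $\zeta\in L^1(X_i,\lambda)$ consider the measure $A\mapsto\int p(x,A)\zeta(x)\lambda(dx)$ on $Q$. It is absolutely continuous by (A1) and Fubini's theorem. So it gives no mass to $\partial Q$, and by Lemma \ref{L_sets} it is concentrated on $X_i$. Its density $\mathcal L\zeta$ defines a bounded positive operator $\mathcal L$ on $L^1(X_i,\lambda)$.

The function $p(\cdot,W)$ is lower semicontinuous. It is positive on $Q$ by (A2), because $\nu$ has full support. Hence it is bounded below on $Q$ by some $\gamma>0$, and $\int\mathcal L^k\zeta\,d\lambda\ge\gamma^k$ for every probability density $\zeta$.

Let $\mathcal G$ be the set of probability densities $\zeta$ on $X_i$ with $\int_A\zeta\,d\lambda\le\gamma^{-k}\bar p(A)$ for all Borel sets $A\subset X_i$. It is convex and weakly closed. By (i) and the Dunford--Pettis theorem, it is weakly compact. The map $\zeta\mapsto\mathcal L^k\zeta/\int\mathcal L^k\zeta\,d\lambda$ is weakly continuous and sends every probability density into $\mathcal G$. The Schauder--Tychonoff theorem gives $\zeta\in\mathcal G$ and $\rho\in(0,1]$ with $\mathcal L^k\zeta=\rho^k\zeta$. Then $\zeta':=\sum_{j=0}^{k-1}\rho^{-j}\mathcal L^j\zeta$ satisfies $\mathcal L\zeta'=\rho\zeta'$. After normalization, it is the density of the required measure.
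\end{proof}

We can now state the counterpart of (\ref{old}).

\begin{theorem}\label{T_main}
Assume (A1)--(A3).

(i) Every quasi-stationary measure $\eta$ satisfies (\ref{bounds}).

(ii) If in addition $\eta(K)=1$, then $\hS_\eta(\cl D_i)=\eta(\cl D_i)\,h_{inv}(\cl D_i)$ for every $i$, and
\begin{equation}
\hS_\eta(Q)=\hS_\eta(K)=\sum_{i=1}^\ell\hS_\eta(\cl D_i)=\sum_{i=1}^\ell\eta(\cl D_i)\,h_{inv}(\cl D_i). \label{formula}
\end{equation}

(iii) The variational principle
\[
h_{inv}(Q)=\max_\eta\hS_\eta(Q)
\]
holds, where the maximum is taken over the quasi-stationary measures for the given $\nu$. It is attained by a measure concentrated on a single invariant $W$-control set.
\end{theorem}

\begin{proof}
Assertion (i) follows from Theorem \ref{T_ac} and Lemma \ref{L_qsd}(ii). If $\eta(K)=1$, the same lemma shows that the two bounds in (\ref{bounds}) coincide for $Y=Q$, $K$ and $X_i$. Together with (\ref{escape}), this proves (ii).

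For (iii), the upper bound in (\ref{bounds}) and Theorem \ref{T_escape} give $\hS_\eta(Q)\le\max_ih_i=h_{inv}(Q)$. Choose $i$ with $h_i$ maximal. By (ii), equality holds for the measure on $X_i$ provided by Lemma \ref{L_qsd}(iii). This measure is concentrated on $D_i$, since $\lambda(\partial Q)=0$.
\end{proof}

It is asked at the end of \cite{Colo18b} when a quasi-stationary measure is supported in $K$. The next proposition gives a sufficient condition in terms of control sets.

\begin{proposition}\label{P_support}
Assume (A1)--(A3), and suppose that every $W$-control set with nonvoid interior is invariant. Then every quasi-stationary measure satisfies $\eta(K)=1$, and hence (\ref{formula}).
\end{proposition}

\begin{proof}
Suppose that $\eta(Q\setminus K)>0$, and fix $0<\varepsilon<\rho^{2k}$. Let $\mathcal T$ be the set of $(x,v)\in Q\times\Omega^k$ with $x\in Q(v)$. Let $\mathcal R\subset\mathcal T$ be the open set of regular pairs with $x\in W\cap W(v)$. By (A1), (\ref{null}) and (A3), the set $\mathcal T\setminus\mathcal R$ is null for $\lambda\times\nu^k$.

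Exhausting $\mathcal R$ by compact sets $\mathcal R_0$, we can make the $\lambda$-measure of
\[
\big\{y\in Q\mid\nu^k\{v\mid(y,v)\in\mathcal T\setminus\mathcal R_0\}>\varepsilon/2\big\}
\]
arbitrarily small. By Lemma \ref{L_qsd}(i), there is therefore a compact set $\mathcal R_0\subset\mathcal R$ with
\begin{equation}
\big(p_k(x,\cdot)\times\nu^k\big)(\mathcal T\setminus\mathcal R_0)\le\varepsilon\quad\text{for all }x\in Q. \label{bad}
\end{equation}
For $(z,v)\in\mathcal R_0$ choose $Z,\Gamma,V$ as in Lemma \ref{L_subm}, so small that $V\subset\RW(x)$ for all $x\in Z$. Finitely many of the open sets
\[
O=\{(x,w)\mid x\in\inte Z,\ \varphi(k,x,w)\in V\},
\]
say $N$, cover $\mathcal R_0$.

Along a trajectory put $\pi_j:=(x_{(2j+1)k},(u_{(2j+1)k},\ldots,u_{(2j+2)k-1}))$. On $\Sigma_{2kn}$, all the pairs $\pi_0,\ldots,\pi_{n-1}$ lie in $\mathcal T$. By (\ref{bad}), the event that $x_{2jk}\in Q$ and $\pi_j\in\mathcal T\setminus\mathcal R_0$ has conditional probability at most $\varepsilon$, given $x_0,u_0,\ldots,u_{2jk-1}$. Hence the subset of $\Sigma_{2kn}$ on which at most $N$ of these pairs lie in $\mathcal R_0$ has measure at most $\binom nN\varepsilon^{n-N}$. For large $n$ this is smaller than
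\[
\rho^{2kn}\eta(Q\setminus K)=\mu(\Sigma_{2kn}\cap\{x_{2kn}\notin K\}).
\]
In view of (\ref{inW}), there is thus a trajectory in $W$ that ends outside $K$ and has $\pi_j,\pi_{j'}$ in the same set $O$ for some $j<j'<n$. By Lemma \ref{L_sets}, this trajectory never meets $K$.

Let $Z$ and $V$ belong to this set $O$. The point $y:=x_{(2j+2)k}\in V\setminus K$ is steered within $W$ to $x_{(2j'+1)k}\in\inte Z$. The same control steers a neighborhood $V'\subset V$ of $y$ within $W$ into $Z$. Therefore $V'\subset\RW(y')$ for all $y'\in V'$.

The set $\{y'\in\RW(y)\mid y\in\RW(y')\}$ contains $V'$ and has the two properties in the definition of a $W$-control set. By Zorn's lemma it is contained in a $W$-control set. This set has nonvoid interior and contains $y\notin K$, so it is not invariant. This contradicts the hypothesis.
\end{proof}

We close with two examples. The first separates $\hS_\eta$ from $h_\mu$, and also from the Lyapunov exponents.

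\begin{example}\label{E_circle}
On $M=\mathbb R/\mathbb Z$ let $f(x,\omega)=3x+\omega$, with $\nu$ uniform on $\Omega=[0,1]$, and let $Q=[0,2/3]$. Assumptions (A1)--(A3) hold with $D_1=\hat D_1=W$. The uniform distribution $\eta$ on $Q$ is quasi-stationary with $\rho=2/3$.

Each map $f(\cdot,\omega)$ sends $\lambda|_Q$ to $\frac23\lambda$, and it sends $\lambda|_C$ to $\frac13\lambda$ for $C=[1/6,1/2]$. Hence $\lambda(C\cap Q(u))=\frac13(2/3)^\tau$ for all $u\in\Omega^\tau$. Theorems \ref{T_escape} and \ref{T_main} give
\[
\hS_\eta(Q)=h_{inv}(Q)=\log(3/2),
\]
whereas every trajectory has Lyapunov exponent $\log3$.

Now take any invariant $(Q,\eta)$-partition $\mathcal C_\tau$, and let $\alpha_j$ and $\sigma_n$ be as in the proof of Theorem \ref{T_values}. If $\eta(P_j)>0$, the support of $\eta|_{P_j}$ contains points $x,x'$ with $3x\ne3x'$ in $\mathbb R/\mathbb Z$. Every control in $U_j$ keeps both points in $Q$. The first control value does so with probability less than $\rho$, and each further one keeps the trajectory of $x$ in $Q$ with conditional probability $\rho$. Thus $\alpha_j<\rho^\tau$.

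Elements with $\eta(P_j)=0$ contribute nothing to $\sigma_n$, by (\ref{cond}). So (\ref{indep}) shows that $\rho^{-n\tau}\sigma_n\to0$ exponentially. By (\ref{logsum}),
\[
H_n\le\frac1e+\rho^{-(n-1)\tau}\sigma_n\,n\log q\quad\text{and}\quad I_n\le\rho^{-n\tau}\sigma_{n+1}\log q.
\]
Hence $h_\mu(\mathcal C_\tau)=h_\mu^{inc}(\mathcal C_\tau)=0$ for every invariant partition.
\end{example}

The second example shows that the condition $\eta(K)=1$ cannot be omitted from (\ref{formula}), and that neither bound in (\ref{bounds}) can be improved.

\begin{example}\label{E_two}
Let $1\le a_1\le a_2$ with $a_2>1$, and put $b:=3a_2+3$. Take $M=\mathbb R\times\{1,2\}$ and $\Omega=[-b,b]\times\{1,2\}$, the latter identified with two disjoint intervals in $\mathbb R$. Let $\nu$ be uniform and
\[
f((x,i),(\omega,j)):=(a_ix+\omega,\max(i,j)).
\]
Let $Q=Q_1\cup Q_2$ with $Q_1=[-3,3]\times\{1\}$ and $Q_2=[-1,1]\times\{2\}$. Assumptions (A1)--(A3) hold. The only invariant $W$-control set is $D_1=\hat D_1=\inte Q_2$, while $\inte Q_1$ is a $W$-control set that is not invariant.

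From any point of $Q_1$, the next state lies in $Q_1$ with probability $\frac3{2b}$ and in $Q_2$ with probability $\frac1{2b}$. From $Q_2$ it lies in $Q_2$ with probability $\frac1b$. In each case it is uniformly distributed there. Hence the measure $\eta$ that spreads mass $\frac12$ uniformly over each $Q_i$ is quasi-stationary with $\rho=\frac3{2b}$.

For $u\in\Omega^\tau$, the set $Q_i\cap Q(u)$ has length at most $6a_i^{-\tau}$. Conversely, a subinterval of $Q_i$ of length at most $a_i^{-\tau}$ stays in $Q_i$ for $\tau$ steps if its midpoint is sent to $(0,i)$ and then held there. So $h_1=\log a_2$, and the entropy estimates in the proof of Theorem \ref{T_ac}, applied to $Q_1$ and $Q_2$, give
\[
\hS_\eta(Q)=\tfrac12(\log a_1+\log a_2).
\]
As $a_1$ runs through $[1,a_2]$, this takes every value between the bounds $\frac12\log a_2$ and $\log a_2$ in (\ref{bounds}). Meanwhile $\nu$, $\eta$, $\rho$, the reachable sets and the system on $K=Q_2$ do not change.
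\end{example}

Thus, when $\eta(K)<1$, the entropy $\hS_\eta(Q)$ is not determined by the invariant $W$-control sets. We have not found an exact formula in this case; it would have to involve the dynamics on $Q\setminus K$. We also do not know whether Theorem \ref{T_escape} remains valid when $\partial Q$ has positive volume.

\end{document}
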